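\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,bbm,bm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathcal H}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CB}{\mathcal B}
\newcommand{\NN}{\mathbb N}
\newcommand{\bX}{{\bm X}}
\newcommand{\bY}{{\bm Y}}
\newcommand{\cf}{{\bm f}}
\newcommand{\Hx}{\CH_{\bX}}
\newcommand{\Hy}{\CH_{\bY}}
\newcommand{\chf}[1]{\mathbbm 1_{#1}}
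\newcommand{\op}[1]{#1^{\mathrm T}}
\newcommand{\tE}{\widetilde E}
\newcommand{\tF}{\widetilde F}
\newcommand{\csub}{\preccurlyeq}
\newcommand{\Roe}{C^*_{\mathrm{Roe}}}
\newcommand{\Ccp}{C^*_{\mathrm{cp}}}
\newcommand{\Clc}{C^*_{\mathrm{lc}}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\csupp}{\mathbf{Supp}}
\DeclareMathOperator{\Ad}{Ad}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\title[Covering isometries via local bases]{Covering isometries and Roe algebras via local bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mart\'inez and Vigolo that coarse maps are covered by isometries between ample coarse geometric modules, and coarse equivalences by unitaries. The isometry comes from a greedy matching of two orthonormal bases. No partition of the spaces has to be constructed, and the modules need not be discrete.

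The same bases give a short proof of their theorem that the Roe algebra of a coarsely locally finite space consists of the locally compact limits of operators of controlled propagation. We also include the deduction that the K-theory of the Roe algebra is functorial.
\end{abstract}

\subjclass[2020]{46L85, 51F30, 46L80}
\keywords{Roe algebras; coarse geometric modules; covering isometries}

\maketitle

\section{Introduction}
The Roe algebra of a metric space is built from an auxiliary Hilbert space, called a geometric module. It is an invariant of the large scale geometry because maps of spaces can be \emph{covered} by isometries of ample modules. For proper metric spaces this is classical, see \cite[Section~6.3]{HR} and \cite[Proposition~4.3.4]{WY}. Covering unitaries are discussed in \cite[Appendix~A]{SW}, and versions adapted to uniform Roe algebras in \cite[Theorem~4]{BNW} and \cite{K2}.

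Mart\'inez and Vigolo \cite{MV} extended this theory to arbitrary coarse spaces by introducing \emph{coarse geometric modules}, a language that has since been used to study rigidity \cite{MV2,K1}. Our purpose is to give a simpler proof of their covering theorem \cite[Theorem~1.1]{MV}. We do the same for the structural result that they single out as new even for metric spaces, namely the description of the Roe algebra as an intersection \cite[Theorem~6.20]{MV}. We use the definitions of \cite{MV}, but none of its results.

\subsection{Covering isometries}
The usual construction of a covering isometry begins by cutting the spaces into compatible pieces, all uniformly bounded and yet all large enough. Over a general coarse space, much of the work goes into producing these pieces.

We skip this step. Every module has an orthonormal basis of vectors supported on uniformly bounded sets, so each basis vector can be placed at a point. If the module is $\kappa$-ample, there are $\kappa$ basis vectors near every point. Go through the basis of the source module one vector at a time, and send a vector placed at $x$ to any unused vector placed near $f(x)$. At each stage fewer than $\kappa$ vectors have been used, so the process never gets stuck. Together with the Schr\"oder--Bernstein argument, this gives the following.

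\begin{theorem}[cf.\ Theorem~\ref{thm:cover}]\label{thm:A}
Let $\Hx$ and $\Hy$ be $\kappa$-ample modules of rank $\kappa$. Every coarse map $\cf\colon\bX\to\bY$ is the coarse support of an isometry $\Hx\to\Hy$. If $\cf$ is coarsely surjective, and in particular if it is a coarse equivalence, then it is the coarse support of a unitary.
\end{theorem}

This contains \cite[Theorem~1.1]{MV}, where both modules are also required to be discrete. The variants for partial coarse maps and for modules of local rank $\kappa$ follow from the same argument (see Theorem~\ref{thm:variants} and Remark~\ref{rmk:coisometry}).

\subsection{Roe algebras as intersections}
Write $\Ccp(\Hx)$ for the closure of the operators of controlled propagation, and $\Clc(\Hx)$ for the locally compact operators.

\begin{theorem}[cf.\ Theorem~\ref{thm:unit}]\label{thm:B}
Let $\bX$ be coarsely locally finite and let $\Hx$ be locally admissible (for instance, discrete). Then $\Clc(\Hx)$ has an approximate unit of projections of locally finite rank, all supported in one entourage, and
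\[
  \Roe(\Hx)=\Ccp(\Hx)\cap\Clc(\Hx).
\]
\end{theorem}

Approximate units of this shape appear in \cite{EM} and \cite[Proposition~2.1]{BV}. In \cite[Theorem~6.20]{MV} one is obtained for $\Ccp(\Hx)\cap\Clc(\Hx)$ by a decomposition into annuli. For coarsely countable spaces, \cite[Proposition~6.21]{MV} treats all of $\Clc(\Hx)$ by summing a geometric series. We observe that this second, much easier, argument is enough in general, because every locally compact operator splits into blocks of countable size.

\subsection{Sources of the ideas}
The tools are old, and our contribution is their application to these two theorems. Bases placed at points of a space are familiar from controlled algebra and translation algebras (see the introduction of \cite{K1}). Greedy choice and passage to connected components are standard for infinite graphs \cite{Ko}, and the form of the Schr\"oder--Bernstein theorem that we use goes back to J.~K\H{o}nig and Banach \cite{Ba}. Matchings and Schr\"oder--Bernstein are combined in \cite[Section~6]{WW} and \cite{BFV} for the opposite task of producing maps from operators. The K-theoretic argument of Section~\ref{sec:K} is the classical one. Appendix~\ref{app} compares our proofs with the earlier ones.

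\begin{notation}
Throughout, $\bX=(X,\CE)$ and $\bY=(Y,\CF)$ are coarse spaces, and $\kappa\geq1$ is a cardinal, finite or infinite. Operators are bounded, sums of projections converge strongly, and \emph{rank} means Hilbert space dimension. Statement numbers in \cite{MV} refer to its first arXiv version.
\end{notation}

\section{General preliminaries}
We fix the coarse geometric language and record one combinatorial lemma.

\subsection{Relations and coarse maps}
For $R\subseteq Y\times X$ and $A\subseteq X$, let $R(A)$ be the set of $y$ such that $(y,a)\in R$ for some $a\in A$. We write $\op R$ for the transpose, $\circ$ for composition, and $\pi_X,\pi_Y$ for the coordinate projections.

A \emph{coarse structure} $\CE$ is a family of relations on $X$, called \emph{entourages}, which contains the diagonal $\Delta_X$ and is stable under subsets, finite unions, transposes and compositions. A \emph{gauge} is a symmetric entourage containing $\Delta_X$. A set $A$ is \emph{$E$-bounded} if $A\times A\subseteq E$, \emph{bounded} if this holds for some $E\in\CE$, and \emph{coarsely dense} if $E(A)=X$ for some $E\in\CE$. The space is \emph{coarsely locally finite} if, for some $E\in\CE$, it has a partition into $E$-bounded sets of which only finitely many meet any given bounded set.

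For $R,S\subseteq Y\times X$, write $S\csub R$ if $S\subseteq F\circ R\circ E$ for some $F\in\CF$ and $E\in\CE$. This is a preorder. We denote its equivalence classes by $[R]$, and the induced order by $\subseteq$. The relation $R$ is \emph{controlled} if $R\circ E\circ\op R\in\CF$ for all $E\in\CE$, in which case it takes bounded sets to bounded sets. It is \emph{proper} if $\op R$ takes bounded sets to bounded sets. Both properties pass to every $S\csub R$.

A \emph{partial coarse map} is the class $\cf=[R]$ of a controlled relation. It is a \emph{coarse map} if $\pi_X(R)$ is coarsely dense, and it is \emph{coarsely surjective} if $\pi_Y(R)$ is.

\begin{convention}\label{conv:rep}
Replacing $R$ by $F\circ R\circ E$ for large gauges, we always choose representatives so that $\pi_X(R)=X$ if $\cf$ is a coarse map, and $\pi_Y(R)=Y$ if $\cf$ is coarsely surjective.
\end{convention}

The composition of coarse maps $[R]\colon\bX\to\bY$ and $[Q]\colon\bY\to\bm Z$ is $[Q\circ R]$. It is well defined: since $Q\circ F\subseteq(Q\circ F\circ\op Q)\circ Q$ for $F\in\CF$, we have
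\begin{equation}\label{eq:comp}
  Q'\csub Q\ \text{ and }\ R'\csub R\quad\Longrightarrow\quad Q'\circ R'\csub Q\circ R.
\end{equation}
A \emph{coarse equivalence} is an invertible coarse map. Having a right inverse, it is coarsely surjective.

\subsection{Matchings}
In a bipartite graph with sides $I$ and $J$, a \emph{matching} $I\to J$ is an injection that sends each vertex to one of its neighbours.

\begin{lemma}\label{lem:match}
Consider a bipartite graph with sides $I$ and $J$.
\begin{enumerate}
\item If every $i\in I$ has at least $\kappa$ neighbours, and every connected component contains at most $\kappa$ elements of $I$, then there is a matching $I\to J$.
\item If there are matchings $\sigma\colon I\to J$ and $\tau\colon J\to I$, then there is a bijective one.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Treating the components separately, assume $|I|\leq\kappa$. Well-order $I$ so that each element has fewer than $\kappa$ predecessors, and recursively send each $i$ to a neighbour that has not been used yet.

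(ii) The set $C\coloneqq\bigcup_{n\geq0}(\tau\sigma)^n(I\smallsetminus\tau(J))$ satisfies $I\smallsetminus C=\tau(J\smallsetminus\sigma(C))$. Use $\sigma$ on $C$ and $\tau^{-1}$ on $I\smallsetminus C$.
\end{proof}

\section{Coarse geometric modules}
In this section we recall the definitions of \cite{MV} and express them in terms of an orthonormal basis.

\subsection{Definitions}
An \emph{$\bX$-module} is a Hilbert space $\Hx$ with a unital representation $A\mapsto\chf A$, by orthogonal projections, of a Boolean algebra of subsets of $X$. These subsets are called \emph{measurable}, and $\CH_A$ denotes the range of $\chf A$. It is required that, for some \emph{non-degeneracy gauge} $\tE$, the spaces $\CH_A$ with $A$ measurable and $\tE$-bounded have dense span.

\begin{definition}
The module $\Hx$ is
\begin{enumerate}
\item \emph{$\kappa$-ample} if, for some gauge $E$, the measurable $E$-bounded sets $A$ with $\chf A\neq0$ have coarsely dense union, and each such $\chf A$ has rank at least $\kappa$;
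\item \emph{faithful} if it is $1$-ample;
\item of \emph{local rank at most $\kappa$} if $\chf A$ has rank at most $\kappa$ whenever $A$ is bounded and measurable;
\item \emph{locally admissible} if, for some gauge $E$, each bounded $C$ has a measurable $A$ with $C\subseteq A\subseteq E(C)$;
\item \emph{discrete} if, for some \emph{discreteness gauge} $E$, there is a partition of $X$ into measurable $E$-bounded sets $D_k$ such that $\sum_k\chf{D_k}=1$ and a set is measurable as soon as its intersections with all the $D_k$ are.
\end{enumerate}
\end{definition}

A discrete module is locally admissible: take for $A$ the union of the $D_k$ that meet $C$. Moreover, a discreteness gauge is a non-degeneracy gauge.

For $t\colon\Hx\to\Hy$, write $\supp(t)\subseteq S$ if $S$ meets $B\times A$ whenever $\chf Bt\chf A\neq0$. The \emph{coarse support} $\csupp(t)$ is the least class $[S]$ with $\supp(t)\subseteq S$. The operator $t$ is \emph{controlled} if $\csupp(t)$ is a partial coarse map $\cf$, and it is then said to \emph{cover} $\cf$.

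\subsection{Local bases}
For a discrete module the next lemma is immediate, by choosing a basis of each $\CH_{D_k}$. Its proof is only needed to go beyond the hypotheses of \cite{MV}.

\begin{lemma}\label{lem:basis}
Let $\tE$ be a non-degeneracy gauge. There are an orthonormal basis $(v_i)_{i\in I}$ of $\Hx$ and measurable $\tE$-bounded sets $A_i$ with $v_i\in\CH_{A_i}$.
\end{lemma}
\begin{proof}
Well-order the measurable $\tE$-bounded sets as $(D_\alpha)$, and let $r_\alpha$ be the projection onto the closed span of the $\CH_{D_\beta}$ with $\beta<\alpha$. This span is invariant under $\chf{D_\alpha}$, so the operators $e_\alpha\coloneqq\chf{D_\alpha}(1-r_\alpha)$ are pairwise orthogonal projections. By transfinite induction, a vector killed by every $e_\alpha$ is killed by every $\chf{D_\alpha}$, so it is zero. Take the union of orthonormal bases of the ranges of the $e_\alpha$.
\end{proof}

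\begin{convention}
We fix such a \emph{local basis} $(v_i)_{i\in I}$ and points $x_i\in A_i$, which need not be distinct. The corresponding data for $\Hy$ are denoted by $\tF$, $(w_j)_{j\in J}$ and $y_j\in B_j$. For any $C\subseteq X$, let $q_C$ be the projection onto the closed span of $\{v_i\mid x_i\in C\}$, and likewise for subsets of $Y$.
\end{convention}

If $x_i\notin\tE(A)$ then $A_i\cap A=\emptyset$, and if $x_i\in C$ then $A_i\subseteq\tE(C)$. Hence, for measurable $A$,
\begin{equation}\label{eq:q}
  \chf A\leq q_{\tE(A)},\qquad\text{and}\qquad q_C\leq\chf A\ \text{ whenever }\tE(C)\subseteq A.
\end{equation}
Ampleness and supports can now be read off from the bases.

\begin{lemma}\label{lem:count}
If $\Hx$ is $\kappa$-ample, there is a gauge $E$ such that for every $x\in X$ at least $\kappa$ indices $i$ satisfy $x_i\in E(x)$.
\end{lemma}
\begin{proof}
By ampleness, there is $E'\in\CE$ such that each $E'(x)$ contains a measurable $A$ with $\chf A$ of rank at least $\kappa$. By \eqref{eq:q}, any gauge $E\supseteq\tE\circ E'$ will do.
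\end{proof}

\begin{lemma}\label{lem:support}
Every $t\colon\Hx\to\Hy$ has coarse support $[M(t)]$, where
\[
  M(t)\coloneqq\{(y_j,x_i)\mid\langle w_j,tv_i\rangle\neq0\}.
\]
\end{lemma}
\begin{proof}
If $\chf Bt\chf A\neq0$, then $M(t)$ meets $\tF(B)\times\tE(A)$ by \eqref{eq:q}. Thus $\supp(t)\subseteq\tF\circ M(t)\circ\tE$. Conversely, let $\supp(t)\subseteq S$. If $\langle w_j,tv_i\rangle\neq0$ then $\chf{B_j}t\chf{A_i}\neq0$, so $S$ meets $B_j\times A_i$. Thus $M(t)\subseteq\tF\circ S\circ\tE$.
\end{proof}

\section{Covering isometries}
We first prove Theorem~\ref{thm:A}, and then extract its variants from the proof.

\subsection{The covering theorem}
It only remains to match two local bases.

\begin{theorem}\label{thm:cover}
Let $\Hx$ and $\Hy$ be $\kappa$-ample of rank $\kappa$. Every coarse map $\cf\colon\bX\to\bY$ is covered by an isometry, and by a unitary if it is coarsely surjective.
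\end{theorem}
\begin{proof}
Write $\cf=[R]$ as in Convention~\ref{conv:rep}, let $E\in\CE$ and $F\in\CF$ be given by Lemma~\ref{lem:count}, and put $S\coloneqq F\circ R\circ E$. Join $i\in I$ to $j\in J$ when $(y_j,x_i)\in S$, that is, when
\[
  x_i\in E(x)\quad\text{and}\quad y_j\in F(y)\qquad\text{for some }(y,x)\in R.
\]
Every $i$ has at least $\kappa$ neighbours: pick $y$ with $(y,x_i)\in R$ and take all $j$ with $y_j\in F(y)$. As $|I|=\kappa$, Lemma~\ref{lem:match}(i) gives a matching $\sigma\colon I\to J$. If $\cf$ is coarsely surjective then $\pi_Y(R)=Y$, so by symmetry there is also a matching $J\to I$. In that case we take $\sigma$ bijective, by Lemma~\ref{lem:match}(ii).

Define $tv_i\coloneqq w_{\sigma(i)}$. This is an isometry, unitary if $\sigma$ is bijective, and
\[
  M(t)=\{(y_{\sigma(i)},x_i)\mid i\in I\}\subseteq S\csub R.
\]
Conversely, given $(y,x)\in R$, choose $i$ with $x_i\in E(x)$. Both $(y,x_i)$ and $(y_{\sigma(i)},x_i)$ belong to $S$, so $(y,y_{\sigma(i)})\in S\circ\op S$. Therefore
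\begin{equation}\label{eq:onto}
  R\subseteq(S\circ\op S)\circ M(t)\circ E.
\end{equation}
Since $S$ is controlled, $S\circ\op S\in\CF$. Hence $\csupp(t)=[M(t)]=\cf$ by Lemma~\ref{lem:support}.
\end{proof}

\subsection{Partial maps and local rank}
The following corresponds to the refined statement \cite[Theorem~7.11]{MV}.

\begin{theorem}\label{thm:variants}
Let $\cf$ be a partial coarse map from $\bX$ to $\bY$, and let $\Hx$ be faithful.
\begin{enumerate}
\item If $\Hx$ has rank at most $\kappa$ and $\Hy$ is $\kappa$-ample, then $\cf$ is covered by a partial isometry, and by an isometry if $\cf$ is a coarse map.
\item If $\cf$ is coarsely surjective, $\Hy$ has rank at most $\kappa$ and $\Hx$ is $\kappa$-ample, then there is a coisometry $t$ with $\csupp(t)\subseteq\cf$.
\item Under both sets of hypotheses, $\cf$ is covered by a coisometry, and by a unitary if $\cf$ is a coarse map.
\end{enumerate}
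For proper $\cf$, one may replace ``has rank at most $\kappa$'' throughout by ``is locally admissible of local rank at most $\kappa$''.
\end{theorem}
\begin{proof}
Form $S$ and the graph as before, with the following adjustments. If $\Hx$ is not $\kappa$-ample, obtain $E$ from Lemma~\ref{lem:count} with $1$ in place of $\kappa$. If $\Hy$ is not $\kappa$-ample, let $F\coloneqq\Delta_Y$. Put $I_0\coloneqq\{i\mid x_i\in E(\pi_X(R))\}$. The vertices of $I\smallsetminus I_0$ are isolated, and $I_0=I$ if $\cf$ is a coarse map.

In (i), every $i\in I_0$ has at least $\kappa$ neighbours, so there is a matching $\sigma\colon I_0\to J$. Let $tv_i\coloneqq w_{\sigma(i)}$ for $i\in I_0$ and $tv_i\coloneqq0$ otherwise. Then $M(t)\subseteq S$, and \eqref{eq:onto} holds because its proof only uses indices in $I_0$. In (ii), every $j$ has at least $\kappa$ neighbours, so there is a matching $\tau\colon J\to I_0$. The coisometry defined by $t^*w_j\coloneqq v_{\tau(j)}$ has $M(t)\subseteq S$. In (iii), take $\sigma$ bijective.

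The rank bounds served only to bound the components in Lemma~\ref{lem:match}(i). Suppose instead that $\cf$ is proper and that $\Hx$ is locally admissible of local rank at most $\kappa$. If $i'\in I$ is joined to $i$ by a walk of length $2n$, then $x_{i'}$ lies in the bounded set $(\op S\circ S)^n(x_i)$. By \eqref{eq:q}, there are at most $\kappa$ such $i'$. Unless $i$ is isolated, these sets of indices increase with $n$ and exhaust the part of $I$ in the component of $i$. That part thus has at most $\kappa$ elements, whether $\kappa$ is finite or not. The same argument applies to $J$.
\end{proof}

\begin{remark}\label{rmk:coisometry}
In \cite[Theorem~7.11(2a)]{MV}, the coisometry in (ii) is said to cover $\cf$. Under those hypotheses only the containment can hold in general. Let $X$ be uncountable with the smallest coarse structure, let $Y$ be a point, and take $\Hx=\ell^2(X\times\NN)$ and $\Hy=\ell^2(\NN)$. Any $t\colon\Hx\to\Hy$ has only countably many non-zero matrix entries, so it cannot cover the constant map. This does not affect \cite[Theorem~1.1]{MV}.
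\end{remark}

\section{Approximate units, and Roe algebras as intersections}
An operator $t\in\CB(\Hx)$ has \emph{controlled propagation} if $\csupp(t)\subseteq[\Delta_X]$, which by Lemma~\ref{lem:support} means that $M(t)\in\CE$. It is \emph{locally compact} (resp.\ of \emph{locally finite rank}) if $\chf At$ and $t\chf A$ are compact (resp.\ of finite rank) for all bounded measurable $A$. The \emph{Roe algebra} $\Roe(\Hx)$ is the closure of the set of locally compact operators of controlled propagation.

The next lemma is a form of the familiar decomposition of an operator into separable summands. It does not involve the coarse structure.

\begin{lemma}\label{lem:blocks}
Let $(q_k)_{k\in K}$ be pairwise orthogonal projections with sum $1$, and suppose that all $tq_k$ and $t^*q_k$ are compact. Then $K$ has a partition into countable sets $K_\alpha$ such that $t$ commutes with every $Q_\alpha\coloneqq\sum_{k\in K_\alpha}q_k$.
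\end{lemma}
\begin{proof}
Join $k$ and $l$ if $q_ltq_k\neq0$ or $q_lt^*q_k\neq0$. The operators $tq_k$ and $t^*q_k$ have separable range, and each vector is killed by all but countably many $q_l$. So each $k$ has countably many neighbours. Take for $K_\alpha$ the connected components.
\end{proof}

Call $L\subseteq I$ \emph{locally finite} if each bounded set contains $x_i$ for only finitely many $i\in L$. These sets are directed by inclusion. Let $p_L$ be the projection onto the closed span of $\{v_i\mid i\in L\}$.

\begin{theorem}\label{thm:unit}
Let $\bX$ be coarsely locally finite and $\Hx$ locally admissible. The projections $p_L$, with $L$ locally finite, have locally finite rank, satisfy $\supp(p_L)\subseteq\tE$, and form an approximate unit of $\Clc(\Hx)$. Moreover, $\Roe(\Hx)=\Ccp(\Hx)\cap\Clc(\Hx)$.
\end{theorem}
\begin{proof}
By \eqref{eq:q}, $p_L$ has locally finite rank. If $\chf Bp_L\chf A\neq0$, then some $v_i$ is killed by neither $\chf A$ nor $\chf B$. Then $A_i$ meets both $A$ and $B$, so $\supp(p_L)\subseteq\tE$.

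Let $X=\bigsqcup_{k\in K}C_k$ witness coarse local finiteness, and put $q_k\coloneqq q_{C_k}$. Fix $t\in\Clc(\Hx)$ and $\varepsilon>0$. By local admissibility and \eqref{eq:q}, both $q_kt$ and $tq_k$ are compact, so Lemma~\ref{lem:blocks} applies. Choose $\varepsilon_k>0$ with $\sum_{k\in K_\alpha}\varepsilon_k\leq\varepsilon$ for each $\alpha$. Since $q_kt$ is compact, there is a finite $L_k\subseteq\{i\mid x_i\in C_k\}$ with $\norm{(q_k-p_{L_k})t}\leq\varepsilon_k$. The set $L\coloneqq\bigcup_kL_k$ is locally finite. As $(1-p_L)t$ commutes with each $Q_\alpha$,
\[
  \norm{(1-p_L)t}=\sup_\alpha\norm[\Big]{\sum_{k\in K_\alpha}(q_k-p_{L_k})t}\leq\varepsilon.
\]
This bound persists when $L$ is enlarged. Hence $p_Lt\to t$, and applying this to $t^*$ gives $tp_L\to t$.

Now let $t\in\Ccp(\Hx)\cap\Clc(\Hx)$. Choose $L$ with $\norm{t-p_Ltp_L}\leq\varepsilon$, and $s$ of controlled propagation with $\norm{t-s}\leq\varepsilon$. The operator $p_Lsp_L$ is locally compact and within $2\varepsilon$ of $t$. It has controlled propagation because $M(p_Lsp_L)\subseteq M(s)$. So $t\in\Roe(\Hx)$. The other inclusion holds because $\Clc(\Hx)$ is closed.
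\end{proof}

\begin{remark}
For a discrete module we may take $\tE$ to be any given discreteness gauge. This recovers the bound on the propagation in \cite[Theorem~6.20]{MV}.
\end{remark}

\section{K-theory of Roe algebras}\label{sec:K}
For completeness, we deduce the functoriality statement \cite[Theorem~8.17]{MV} from Theorem~\ref{thm:cover}, by the argument of \cite[Section~6.3]{HR} and \cite[Theorem~5.1.15]{WY}. Matrix arithmetic gives
\[
  M(t^*)=\op{M(t)},\qquad M(s+t)\subseteq M(s)\cup M(t),\qquad M(st)\subseteq M(s)\circ M(t).
\]
In particular, $\Ccp(\Hx)$ and $\Roe(\Hx)$ are $C^*$-algebras.

\begin{lemma}\label{lem:Ad}
Let $\Hx$ be locally admissible and let $s,t\colon\Hx\to\Hy$. If $R\coloneqq M(s)\cup M(t)$ is controlled and proper, then $s\,\Roe(\Hx)\,t^*\subseteq\Roe(\Hy)$.
\end{lemma}
\begin{proof}
Let $a$ be locally compact of controlled propagation. Then $M(sat^*)\subseteq R\circ M(a)\circ\op R\in\CF$. If $B\subseteq Y$ is bounded and measurable, then $C\coloneqq\op R(\tF(B))$ is bounded. By \eqref{eq:q}, we have $\chf Bs=\chf Bsq_C$, and $q_Ca$ is compact. So $\chf Bsat^*$ is compact, and by symmetry so is $\chf B(sat^*)^*$.
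\end{proof}

Taking $\Hx=\Hy$ and $s$ or $t$ equal to $1$ shows that the Roe algebra of a locally admissible module is an ideal in $\Ccp$.

Let $\kappa$ be infinite. A space has \emph{coarse cardinality at most $\kappa$} if it is coarsely equivalent to one with at most $\kappa$ points. It then has a coarsely dense subset $Z$ with $|Z|\leq\kappa$. If $X\neq\emptyset$, the module $\ell^2(Z\times\kappa)$, with all subsets of $X$ measurable, is discrete and $\kappa$-ample of rank $\kappa$. Choose any module $\Hx$ with these properties for each such $\bX$, and give the empty space the zero module.

\begin{corollary}
Sending $\bX$ to $K_*(\Roe(\Hx))$, and a proper coarse map to $\Ad(t)_*$ for any isometry $t$ covering it, defines a functor on the spaces of coarse cardinality at most $\kappa$. Different choices of modules give naturally isomorphic functors.
\end{corollary}
\begin{proof}
Covering isometries exist by Theorem~\ref{thm:cover}, and $\Ad(t)\colon a\mapsto tat^*$ is a $*$-homomorphism of Roe algebras by Lemma~\ref{lem:Ad}. Let $t_0,t_1$ be isometries whose coarse supports are contained in the same proper coarse map. The operators $t_mt_n^*$ have controlled propagation, so
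\[
  u\coloneqq\begin{pmatrix}1-t_0t_0^*&t_0t_1^*\\ t_1t_0^*&1-t_1t_1^*\end{pmatrix}
\]
is a unitary in $M_2(\Ccp(\Hy))$. It conjugates $t_0at_0^*\oplus0$ to $0\oplus t_1at_1^*$. Conjugation by a unitary of a $C^*$-algebra acts trivially on the K-theory of each closed ideal \cite[Section~4.6]{HR}, so $\Ad(t_0)_*=\Ad(t_1)_*$.

By \eqref{eq:comp}, a product of covering isometries has coarse support contained in the composite map. The equality just proved therefore gives functoriality. It also shows that isometries covering the identity maps, between two choices of modules, induce mutually inverse natural transformations.
\end{proof}

\appendix
\section{Comparison with the earlier proofs}\label{app}
We indicate which steps of \cite{MV} are no longer needed.

\subsection{Covering isometries}
The proof in \cite{MV} follows the classical pattern. It selects a maximal separated family of ample sets (Lemma~4.27 and Corollary~4.28 there). It merges the cells of a discrete partition until each contains a set from a prescribed family, while keeping them uniformly bounded (Lemma~4.29 and Corollary~4.30). For unitaries, the merging is carried out again in $Y$, to fit the images of the cells of $X$. Bases are then mapped cell by cell, and the support is identified through Proposition~5.7, Lemmas~7.7 and~7.10, and Corollary~3.42.

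The merging is needed because all vectors of a cell are sent to a single cell. In Theorem~\ref{thm:cover} each vector chooses its own target, and the sets of available targets may overlap arbitrarily. The separation and merging steps are thus replaced by Lemma~\ref{lem:match}. The identification of the support reduces to Lemma~\ref{lem:support} and \eqref{eq:onto}.

\subsection{Approximate units}
The proof of \cite[Theorem~6.20]{MV} first approximates $t$ by an operator supported in an entourage $E$. It splits the space into $E$-connected pieces and cuts each piece into annuli. Even and odd annuli are then estimated separately, as in \cite[Proposition~2.1]{BV}, passing back and forth between $t$ and its approximation.

Lemma~\ref{lem:blocks} instead splits the space according to $t$ itself. This splitting is exact, so the approximate unit is obtained from a single estimate, with no approximating operator and no annuli. For the same reason it works on all of $\Clc(\Hx)$, without the countability assumption of \cite[Proposition~6.21]{MV}.

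\end{document}
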